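\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\AcG}{\mathcal{A}\times_\alpha G}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Group Elements which Preserve Entropy\\ in Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an exact locally compact group and let $g\in G$. For an action $\alpha$ of $G$ on an exact $C^*$--algebra, we compare the topological entropy of $\alpha_g$ with that of $Ad_{\lambda_g}$ on the reduced crossed product. Pop and Smith proved that the two agree when $G$ is amenable and $Ad_g$ generates a relatively compact subgroup of $\mathrm{Aut}(G)$. We remove amenability and, for second countable $G$, determine all $g$ for which the entropies agree for every action. Besides the elements satisfying the compactness condition there is exactly one further class, modeled on the Baumslag--Solitar groups. It follows that every element of $G$ preserves entropy if and only if $G$ is locally $[FIA]^-$. In other groups the entropy can rise from zero to infinity, or fall from infinity to zero.
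\end{abstract}

\section{Introduction}

Voiculescu, \cite{V}, defined the topological entropy of an automorphism of a nuclear $C^*$--algebra through the size of the matrix algebras needed to approximate long pieces of its orbits, and Brown, \cite{Br}, carried the definition over to exact algebras. St{\o}rmer, \cite{Sto}, asked whether entropy survives the passage to a crossed product. For an action $\alpha$ of a locally compact group $G$ on an exact $C^*$--algebra $\cl A$, and an element $g\in G$, the question is whether
\begin{equation}\label{eq:main}
ht_{\AcG}(Ad_{\lambda_g})=ht_{\cl A}(\alpha_g).
\end{equation}
We say that $g$ \emph{preserves entropy} if \eqref{eq:main} holds for every such action.

Brown obtained \eqref{eq:main} for discrete abelian groups from the factorizations of \cite{SS}. Automorphisms which commute with the action of a discrete group were treated by Choda, \cite{Ch1}, and Dykema and Shlyakhtenko, \cite{DS}, for amenable groups, and by Choda, \cite{Ch2}, and Germain, \cite{Ge}, for exact groups. The closest result to ours is that of Pop and Smith, \cite[Theorem 5.3]{PS}: $g$ preserves entropy if $G$ is amenable and
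\begin{itemize}
\item[(a)] the subgroup of $\mathrm{Aut}(G)$ generated by $Ad_g$ has compact closure.
\end{itemize}
They call a group locally $[FIA]^-$ if all of its elements satisfy (a). Kerr and Li, \cite[Section 7]{KL}, proved analogues for a Banach space entropy under the same hypotheses. All of these results give sufficient conditions, and we know of no earlier converse.

Here we identify the elements which preserve entropy in any exact second countable group (Theorem \ref{thm:main}). They are those which satisfy either (a) or
\begin{itemize}
\item[(b)] the identity has a basis of $Ad_g$--invariant neighborhoods; $\langle g\rangle$ is closed and infinite; for each $s\in G$ there is a real number $\mu(s)$ such that $\{g^isg^{-[\mu(s)i]}:i\in\bb Z\}$ is relatively compact; and $|\mu(s)|\neq1$ for some $s$.
\end{itemize}
Square brackets denote the integer part. For example, the generator $g$ of the group $\langle g,s: s^{-1}g^ks=g^l\rangle$, $kl\ne0$, preserves entropy precisely when $l\neq-k$. Condition (b) cannot occur in a group all of whose elements preserve entropy, so these groups are exactly the locally $[FIA]^-$ ones (Theorem \ref{thm:all}).

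After the preliminaries of Section \ref{sec2}, we bound the entropy of the crossed product from above in Section \ref{sec3}. The counterexamples rest on the observation that an approximation of $n$ iterates of a finite set also approximates their products of bounded length, and far more than $n$ of these products can be independent. In Section \ref{sec4} such products are found in the crossed product. In Section \ref{sec5} they are found in $\cl A$, and the crossed product is shown not to see them when $g$ lacks small invariant neighborhoods. Section \ref{sec6} assembles the main results.

The group is always assumed exact, so that both sides of \eqref{eq:main} are defined. Second countability enters only through Theorem \ref{thm:sin}; we do not know whether it can be dropped there.

\section{Preliminaries}\label{sec2}

This section fixes notation and collects the facts about entropy and conjugation which we need.

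Throughout, $G$ is an exact locally compact group, with left Haar measure $\vol$ and modular function $\Delta$, and $g\in G$ is fixed. Put
\[
\theta=Ad_g,\qquad Z=\langle g\rangle,\qquad Z_n=\{g^i:|i|\le n\}.
\]
For subsets of $G$, \emph{bounded} means relatively compact and \emph{invariant} means $\theta$--invariant. A \emph{system} is a $C^*$--dynamical system $(\cl A,G,\alpha)$ with $\cl A$ exact. We may take $\cl A\subseteq B(H)$ with $\alpha$ implemented by a unitary representation $U$. On $L^2(G,H)$ let
\[
(\tilde\pi(a)\xi)(t)=\alpha_{t^{-1}}(a)\xi(t),\qquad(\lambda_s\xi)(t)=\xi(s^{-1}t),\qquad\lambda(f)=\int_G f(s)\lambda_s\,ds .
\]
The reduced crossed product $\cl B=\AcG$ is the closed span of the operators $\tilde\pi(a)\lambda(f)$, $f\in C_c(G)$, and it is exact, \cite{KW}. We write $\beta$ for the automorphism $Ad_{\lambda_g}$ of $\cl B$, and $\chi_C$ for multiplication by the characteristic function of $C\subseteq G$.

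For a compact set $\omega\subseteq B(H)$, let $rcp(\omega,\delta)$ be the least $r$ for which there are completely positive contractions $B(H)\to\bb M_r\to B(H)$ whose composition moves each element of $\omega$ by at most $\delta$. By Arveson's extension theorem, the first map need only be defined on a $C^*$--algebra containing $\omega$, and the number does not depend on the faithful representation of that algebra. For an automorphism $\gamma$ of an exact $C^*$--algebra,
\[
ht(\gamma)=\sup_{\omega,\delta}\ \limsup_{n\to\infty}\frac1n\log rcp(\omega_n,\delta),\qquad \omega_n=\bigcup_{i=0}^{n-1}\gamma^i(\omega).
\]
The supremum is the same whether $\omega$ ranges over all compact sets or over the finite subsets of a set with dense span. Entropy decreases on invariant subalgebras and is unchanged by tensoring with the identity of $\bb M_r$, \cite{Br}. On $C(X)$ it is the classical topological entropy, \cite[Proposition 4.8]{V}, \cite[Proposition 3.1]{KL}. The following three rules are immediate from the definition.
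\begin{itemize}
\item[(R1)] If $\phi,\psi$ are completely positive contractions with $\|\psi\phi(x)-x\|\le\vp$ on $\omega$, then $rcp(\omega,\delta+\vp)\le rcp(\phi(\omega),\delta)$.
\item[(R2)] $rcp(\{x_i\oplus y_i\},\delta)\le rcp(\{x_i\},\delta)+rcp(\{y_i\},\delta)$.
\item[(R3)] If each element of a finite set $\omega$ is within $\delta$ of an operator of rank at most $r$, then $rcp(\omega,2\delta)\le 2r|\omega|$.
\end{itemize}

We say that $g$ has \emph{small invariant neighborhoods} if the invariant neighborhoods of $e$ form a basis. They may then be taken compact and symmetric, and $\Delta(g)=1$. In this case Pop and Smith, \cite[Theorem 5.1]{PS}, proved, without amenability, that every system satisfies
\begin{equation}\label{eq:PS}
ht(\alpha_g)\le ht(\beta).
\end{equation}
By \cite[Theorem 4.1]{GM}, condition (a) holds if and only if $g$ has small invariant neighborhoods and all $\theta$--orbits are bounded. By Weil's lemma, either $Z$ is bounded, and then (a) holds, or $Z$ is closed, discrete and infinite.

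Call $g$ \emph{commensurated} if $Z$ is closed and infinite and, for each $s\in G$, the orbit $\{g^isZ:i\in\bb Z\}$ is relatively compact in $G/Z$.

\begin{lemma}\label{lem:mu}
Let $g$ be commensurated and have small invariant neighborhoods. For each $s\in G$ there is a unique real number $\mu(s)$ such that $\{g^isg^{-[\mu(s)i]}:i\in\bb Z\}$ is bounded. The map $\mu$ is a locally constant homomorphism into $\bb R^\times$, and for each compact set $C$ there is a compact set $C'$ with
\begin{equation}\label{eq:mu}
g^{[\tau]}c\in C'g^{[\mu(c)\tau]},\qquad c\in C,\ \tau\in\bb R.
\end{equation}
\end{lemma}

\begin{proof}
Write $g^is=c_ig^{\kappa(i)}$ with $(c_i)$ bounded, and fix a compact invariant neighborhood $V$ of $e$. There is an $L$ such that each $c_j$ lies in $Vc_{j'}$ for some $|j'|\le L$. Then
\[
c_{i+j}g^{\kappa(i+j)}=g^ic_jg^{\kappa(j)}\in Vg^ic_{j'}g^{\kappa(j)}=Vg^{j'}c_i\,g^{\kappa(i)+\kappa(j)-\kappa(j')}.
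\]
Since $Z$ is closed and discrete, $\kappa(i+j)-\kappa(i)-\kappa(j)$ is bounded, and so $\kappa(i)=\mu(s)i+O(1)$ for some real $\mu(s)$. Uniqueness is clear. As $g^iVs=Vg^is$, the function $\mu$ is constant on $Vs$ and \eqref{eq:mu} holds for $C=Vs$, hence for all compact sets. Applying \eqref{eq:mu} twice gives $\mu(ss')=\mu(s)\mu(s')$, and $\mu(e)=1$.
\end{proof}

Thus (b) says that $g$ is commensurated, has small invariant neighborhoods, and $|\mu|\not\equiv1$.

\section{Upper estimates}\label{sec3}

The aim of this section is to bound $ht(\beta)$. As in \cite{PS}, we compress the crossed product into $\cl A\otimes\cl K(L^2(G))$. We return by means of an amenable action, as in \cite{Ch2,Ge}, and do not ask that the maps be covariant.

Given sets $E,D\subseteq G$ with $D$ compact, an \emph{$(E,\vp,D)$--kernel} is a continuous function $\eta\colon G\times G\to[0,\infty)$ which vanishes at $(t,r)$ unless $tr\in D$, and which satisfies
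\[
\int_G\eta(t,r)\,dr=1,\qquad\int_G|\eta(st,r)-\eta(t,r)|\,dr\le\vp,\qquad s\in E,\ t\in G.
\]
For every compact $E$ and $\vp>0$ there is such a kernel, for some $D$. Indeed, an exact group acts amenably on a compact space $X$, \cite{BCL}, \cite[Proposition 2.5]{OS}. By \cite[Section 2]{AD}, there is then a function $h\ge0$ in $C_c(X\times G)$ with $\int h(x,r)\,dr=1$ and $\int|h(sx,sr)-h(x,r)|\,dr\le\vp$ for $x\in X$, $s\in E$. Take $\eta(t,r)=h(tx_0,tr)$ for any $x_0\in X$.

By polarization, the operators $\lambda(f)^*\tilde\pi(a)\lambda(f)$ with $\|a\|\le1$, $f\in C_c(G)$ and $\|f\|_1\le1$ have dense span in $\cl B$. In this section $\omega$ is a finite set of such operators, $\omega^0$ is the set of the elements $a$ involved, and $C$ is a compact set supporting the functions $f$.

\begin{lemma}\label{lem:fact}
Let $\Delta(g)=1$. Suppose that there is an $(E,\vp,D)$--kernel with $\theta^i(C^{-1}C)\subseteq E$ for $0\le i<n$, and put
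\[
\Omega=\{\alpha_s(a):a\in\omega^0,\ s\in D^{-1}g^iC^{-1},\ 0\le i<n\}.
\]
Then, for a constant $c$ depending only on $\omega$,
\[
rcp(\omega_n,4\vp)\le\big(1+c\,n\,\vp^{-2}\vol(D^{-1})\big)\,rcp(\Omega,\vp).
\]
\end{lemma}

\begin{proof}
The unitaries $(W_r\xi)(t)=\Delta(r)^{1/2}U_r\xi(tr)$ commute with $\tilde\pi(\cl A)$ and $\lambda(G)$, and $W_r\chi_DW_r^*=\chi_{Dr^{-1}}$. Let $h_r$ be multiplication by $\eta(\cdot,r)^{1/2}$, so that $h_r=h_r\chi_{Dr^{-1}}$. The formula
\[
\psi(y)=\int_G h_rW_ryW_r^*h_r\,dr
\]
defines a normal unital completely positive map on $B(L^2(G,H))$. For $b\in\cl A$ and $s\in E$, it sends $\chi_D\tilde\pi(b)\lambda_s\chi_D$ to $\tilde\pi(b)\lambda_s$ multiplied on the left by the function
\[
t\longmapsto\int_G\eta(t,r)^{1/2}\eta(s^{-1}t,r)^{1/2}\,dr\ \in[1-\vp,1].
\]
Each $y\in\omega_n$ is an integral of operators $\tilde\pi(b)\lambda_s$, with $\|b\|\le1$ and $s\in E$, against a measure of norm at most one. Hence $\|\psi(\chi_Dy\chi_D)-y\|\le\vp$.

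If $y=\beta^i(\lambda(f)^*\tilde\pi(a)\lambda(f))$, then
\[
\chi_Dy\chi_D=\kappa^*\tilde\pi(\alpha_g^i(a))\kappa,\qquad\kappa=\lambda(f\circ\theta^{-i})\chi_D .
\]
On $L^2(G)$, the contraction $\kappa$ has squared Hilbert--Schmidt norm $\|f\|_2^2\vol(D^{-1})$, and its range lies in $L^2(\theta^i(C)D)$. On this set $\tilde\pi(\alpha_g^i(a))$ is multiplication by a norm continuous function with values in $\Omega$. So $\chi_Dy\chi_D\in\cl A\otimes\cl K(L^2(G))$, and if a completely positive contraction $\Phi$ moves $\Omega$ by at most $\vp$, then $\Phi\otimes id$ moves $\chi_Dy\chi_D$ by at most $\vp$.

Each $\kappa$ has at most $\vp^{-2}\|f\|_2^2\vol(D^{-1})$ singular values above $\vp$. Thus there is a projection $p$ on $L^2(G)$, of rank at most $c\,n\,\vp^{-2}\vol(D^{-1})$, with $\|\kappa(1-p)\|\le\vp$ for all the $\kappa$ involved. Tensor a factorization of $\Phi$ with compression by $p$, and apply (R1).
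\end{proof}

\begin{proposition}\label{pro:bdd}
If $\bigcup_{i\in\bb Z}\theta^i(C)$ is bounded for every compact $C$, then $ht(\beta)\le ht(\alpha_g)$ for every system.
\end{proposition}

\begin{proof}
The hypothesis forces $\Delta(g)=1$, and allows a single kernel to be used in Lemma \ref{lem:fact} for all $n$. Moreover $D^{-1}g^iC^{-1}=g^i\theta^{-i}(D^{-1})C^{-1}\subseteq g^iD'$ for a fixed compact set $D'$. So $\Omega$ is contained in the union of the first $n$ iterates of the compact set $\alpha_{D'}(\omega^0)$.
\end{proof}

\begin{proposition}\label{pro:zero}
Let $g$ be commensurated and have small invariant neighborhoods. If $ht(\alpha_g)=0$, then $ht(\beta)=0$.
\end{proposition}

\begin{proof}
Let $C'$ correspond to $C^{-1}C$ in \eqref{eq:mu}, and let $\eta$ be a $(C',\vp/2,D)$--kernel. The maps
\[
\tau\longmapsto\mu(c)\tau+(\mu(c)-1)b,\qquad c\in C^{-1}C,\ 0\le b\le1,
\]
form a compact subset of the affine group of $\bb R$, which is amenable. Pushing forward a compactly supported Reiter function by an orbit map gives a probability measure $w$ on $\bb R$ which each of these maps moves by at most $\vp/2$ in norm. Let $w$ be supported in $[-R,R]$, $R\in\bb N$, and put
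\[
\eta_n(t,r)=\int\eta(g^{[n\tau]}t,r)\,dw(\tau).
\]
For $c\in C^{-1}C$ and $0\le i<n$, \eqref{eq:mu} gives
\[
g^{[n\tau]}\theta^i(c)=g^{[n\tau+i]}cg^{-i}\in C'g^{[n\tau']},\qquad\tau'=\mu(c)\tau+(\mu(c)-1)i/n .
\]
It follows that $\eta_n$ is an $(E_n,\vp,D_n)$--kernel, where $E_n=\bigcup_{i=0}^{n-1}\theta^i(C^{-1}C)$ and $D_n=Z_{Rn}D$.

Now $\vol(D_n^{-1})=O(n)$. Taking inverses in \eqref{eq:mu}, we also find an integer $R'$ and a compact set $D'$, independent of $n$, with $D_n^{-1}Z_nC^{-1}\subseteq Z_{R'n}D'$. The set $\Omega$ of Lemma \ref{lem:fact} therefore lies in $2R'n+1$ consecutive iterates of a fixed compact set, and $\log rcp(\Omega,\vp)=o(n)$.
\end{proof}

\section{Lower estimates}\label{sec4}

We now construct systems whose entropy increases in the crossed product. The first lemma combines a quantitative form of Choi's multiplicative domain argument with the $\ell_1$ method of Glasner and Weiss, \cite{GW}, and Kerr, \cite[Lemma 3.1]{Ke}.

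Call elements $y_1,\dots,y_N$ of a $C^*$--algebra \emph{independent} if, for each $I\subseteq\{1,\dots,N\}$, there is a positive contractive functional $\varphi$ with $|\varphi(y_i)-1_I(i)|\le1/8$ for all $i$.

\begin{lemma}\label{lem:ind}
Let $\gamma$ be an automorphism of an exact $C^*$--algebra, let $\omega$ be a finite set of contractions, and let $m\ge1$. Let $N_n$ be the largest size of an independent family of products of at most $m$ elements of $\bigcup_{|i|\le n}\gamma^i(\omega\cup\omega^*)$. Then
\[
ht(\gamma)\ge\limsup_{n\to\infty}\frac{N_n}{64n}.
\]
\end{lemma}

\begin{proof}
Assume $\omega=\omega^*$, put $\omega'=\omega\cup\{x^*x:x\in\omega\}$, and choose $\delta$ with $m\sqrt{3\delta}\le1/8$. Let $\Phi=\psi\phi$ factor through $\bb M_r$ and move $\bigcup_{|i|\le n}\gamma^i(\omega')$ by at most $\delta$. Write $\Phi=V^*\pi(\cdot)V$ with $\|V\|\le1$. For $x\in\gamma^i(\omega)$, $|i|\le n$,
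\[
(\pi(x)V-Vx)^*(\pi(x)V-Vx)\le\Phi(x^*x)-\Phi(x)^*x-x^*\Phi(x)+x^*x\le3\delta .
\]
Hence $\|\Phi(yx)-\Phi(y)x\|\le\sqrt{3\delta}\,\|y\|$ for all $y$, and by induction $\Phi$ moves each of the products in question by at most $1/8$.

Let $y_1,\dots,y_N$ be independent products and put $z_i=\mathrm{Re}\,\phi(y_i)$. Given signs $\epsilon_i$, let $I$ be the set on which they take their more frequent value. Testing against $\varphi\circ\psi$, with $\varphi$ extended to $B(H)$, gives $\|\sum\epsilon_iz_i\|\ge N/2-N/4$. Now choose the signs at random. Every monomial in the $\epsilon_i$ has mean $0$ or $1$, and every word in the $z_i$ has trace at most $r$ in modulus. Expanding in power series,
\[
\tfrac12e^{N/16}\le\bb E\,\mathrm{tr}\cosh\Big(\tfrac14\sum\epsilon_iz_i\Big)\le r\big(\cosh\tfrac14\big)^N\le re^{N/32}.
\]
Thus $\log 2r\ge N_n/32$, and $2n+1$ iterates were used.
\end{proof}

All our examples are $C^*$--subalgebras $\cl A$ of products $\prod_{j\in J}C_b(G,B(H_j))$, on which $G$ acts continuously by left translation. The translates of evaluation at $e$ are jointly faithful on $\cl A$. So $\cl B$ is faithfully represented on $\bigoplus_jL^2(G,H_j)$ as the closed span of the operators $a\lambda(f)$, where $a$ acts by multiplication.

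The following construction will be used three times. Assume that $Z$ is closed and infinite. Let $F$ be a finite dimensional $C^*$--algebra, and let $\cl D\subseteq C_0(G,F)$ be a $C^*$--subalgebra, invariant under left translation, whose compactly supported part $\cl D_c$ is dense. For each $j$ in a countable set $J$, take a finite dimensional Hilbert space $H_j$, a finite set $S_j\subseteq G$, and $*$--homomorphisms $\iota_{j,s}\colon F\to B(H_j)$, $s\in S_j$. We require that, for each compact $C$, the sets $Cs$, $s\in S_j$, be pairwise disjoint for all but finitely many $j$. For $\varphi\in\cl D_c$ put
\[
\Theta(\varphi)_j(t)=\sum_{s\in S_j}\iota_{j,s}\big(\varphi(ts^{-1})\big).
\]
Let $\cl I$ be the $c_0$--sum of the algebras $C_0(G,B(H_j))$. Modulo $\cl I$, the map $\Theta$ is a contractive equivariant $*$--homomorphism. The closure $\cl A$ of $\cl I+\Theta(\cl D_c)$ is therefore an extension of a quotient of $\cl D$ by $\cl I$. It is nuclear, and $G$ acts on it continuously. We call it a \emph{sparse system}. When $\varphi$ is a contraction, we tacitly replace finitely many coordinates of $\Theta(\varphi)$ by zero to make it a contraction also.

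\begin{lemma}\label{lem:sparse}
If $F$ is commutative and all $H_j$ are one dimensional, then $\alpha_g$ has zero entropy on $\cl A$ and on its unitization.
\end{lemma}

\begin{proof}
In both of the commutative algebras $\cl I$ and $\cl A/\cl I$ we have $\|a\,\alpha_g^i(b)\|\to0$ as $|i|\to\infty$. By Poincar\'e recurrence, an invariant probability measure on the spectrum of the unitization gives no mass to the spectrum of either. It is thus the point mass at infinity, and the variational principle applies.
\end{proof}

\begin{lemma}\label{lem:read}
Let $g$ have small invariant neighborhoods, and let $\cl A\subseteq\prod_jC_b(G)$ be a unital system. Fix $a\in\cl A$ with $0\le a\le1$, a neighborhood $U$ of $e$, an element $s\in G$ and $m\ge1$. Call a finite set $T\subseteq G$ \emph{shattered} if, for each $T'\subseteq T$, some $a_j$ is $1$ on $UT'$ and $0$ on $U(T\setminus T')$. Let $N_n$ be the largest size of a shattered set of elements of the form
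\begin{equation}\label{eq:word}
t=g^lh,\qquad h=\theta^{i_1}(s)^{\pm1}\cdots\theta^{i_m}(s)^{\pm1},\qquad|l|,|i_1|,\dots,|i_m|\le n.
\end{equation}
Then $ht(\beta)\ge\limsup_nN_n/(64n)$.
\end{lemma}

\begin{proof}
Conjugation by one of these words, by a subword, or by an inverse, is a composition of boundedly many maps $\theta^i$ and $Ad_s^{\pm1}$. All these conjugations, for all $n$, are therefore equicontinuous at $e$. Choose a unit vector $\xi\in L^2(G)$ with support so small that $\lambda_t\xi$ is always supported in $Ut$. Let $\vp=1/(16m+8)$. Choose $f\ge0$ in $C_c(G)$, of integral one, supported in an invariant neighborhood so small that
\[
\|\beta^i(\lambda(f))\lambda_{h'}\xi-\lambda_{h'}\xi\|\le\vp
\]
for all $i$ and all subwords $h'$, including the empty one.

Put $b_\pm=\lambda_s^{\pm1}\lambda(f)\in\cl B$. For $t$ as in \eqref{eq:word}, let $w=\beta^{i_1}(b_\pm)\cdots\beta^{i_m}(b_\pm)$ with the same signs, and let $y_t=w^*\beta^{-l}(a\lambda(f))w$. Then $\|w\xi-\lambda_h\xi\|\le m\vp$. With $\xi$ placed in the $j$th summand,
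\[
|\langle y_t\xi,\xi\rangle-\langle a_j\lambda_t\xi,\lambda_t\xi\rangle|\le(2m+1)\vp=1/8 .
\]
So a shattered set gives an independent family $(y_t)$, and Lemma \ref{lem:ind} applies.
\end{proof}

\begin{proposition}\label{pro:noncomm}
Suppose that $g$ has small invariant neighborhoods and $Z$ is closed and infinite, but $g$ is not commensurated. Then there is a commutative system with $ht(\alpha_g)=0$ and $ht(\beta)=\infty$.
\end{proposition}

\begin{proof}
Choose $s$ such that $\{g^isZ\}$ is not relatively compact in $G/Z$, and a compact symmetric invariant neighborhood $V$ with $V^2\cap sZs^{-1}=\{e\}$. Let $G_0$ be an open $\sigma$--compact subgroup containing $g$ and $s$. Let $C_k\ni e$ be increasing symmetric compact sets which eventually contain each compact subset of $G_0$.

Fix $k$, and cover $C_k$ by $L$ right translates of $V$. Choose integers $l_1,\dots,l_{kL}$ with $g^{l_r}s\notin V^2g^{l_{r'}}sZ$ for $r\ne r'$, and let $n_k\ge k$ bound their moduli. Consider the $kLn_k$ elements
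\[
g^{l_r}sg^{-i}=g^{l_r-i}\theta^i(s),\qquad1\le r\le kL,\ 0\le i<n_k.
\]
Distinct ones $t,t'$ satisfy $t't^{-1}\notin V^2$. This holds by the choice of the $l_r$ if the indices $r$ differ, and by the choice of $V$ if they agree. So each set $C_kt$ contains at most $L$ of these elements. A maximal subset $T_k$ in which $t't^{-1}\notin C_k$ for $t\ne t'$ therefore has $|T_k|\ge kn_k$.

Form the sparse system with $F=H_j=\bb C$, $\cl D=C_0(G)$ and $\iota_{j,s}=id$, in which $S_j$ runs through all subsets of $T_k$, $k\ge1$. Let $\cl A$ be its unitization, so that $ht(\alpha_g)=0$ by Lemma \ref{lem:sparse}. Take $a=\Theta(\varphi)$, where $0\le\varphi\le1$ and $\varphi=1$ on a neighborhood $U$ of $e$. For large $k$ the set $T_k$ is shattered, so $N_{2n_k}\ge kn_k$ in Lemma \ref{lem:read}, with $m=1$.
\end{proof}

\begin{proposition}\label{pro:flip}
Suppose that $g$ is commensurated, has small invariant neighborhoods, and $\mu(G)=\{1,-1\}$. Then there is a commutative system with $ht(\alpha_g)<\infty$ and $ht(\beta)=\infty$.
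\end{proposition}

\begin{proof}
Choose $\varphi\in C_c(G)$, $0\le\varphi\le1$, equal to $1$ on a neighborhood $U_1$ of $e$, such that the sets $(\mathrm{supp}\,\varphi)g^p$, $p\in\bb Z$, are disjoint. Let $J$ be the set of all subsets of $\bb Z$, put
\[
a_j(t)=\sum_{p\in j}\varphi(tg^{-p}),
\]
and let $\cl A$ be the unital $C^*$--algebra generated by the translates of $a$.

Fix finitely many translates $b$ of $a$, arising from translates of $\varphi$ supported in a compact set $C$. To bound the classical entropy, we count the arrays $(b_j(g^{-i}t))_{b,\,0\le i<n}$ to within $\vp$, as $j$ and $t$ vary. An array vanishes unless $t\in ZCZ\subseteq C'Z$. After shifting $j$, we may assume that $t\in C'$. Replacing $t$ by $xt$, with $x$ in a small invariant neighborhood, changes all entries by at most $\vp$. So a finite set of values of $t$, independent of $n$, suffices. For each of them, $g^{-i}tg^{-p}\in C$ forces $|p|\le n+O(1)$, because $|\mu(t)|=1$. This leaves $O(4^n)$ arrays, and $ht(\alpha_g)\le\log4$.

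Now take $s$ with $\mu(s)=-1$, so that $\theta^i(s)=c_ig^{-2i}$ with $(c_i)$ bounded. Given $m$, choose an invariant neighborhood $V$ with $V^{m+1}\subseteq U_1$. There is an $L$ such that, for each $i$, we have $c_{i'}^{-1}c_i\in V$ for some $|i'|\le L$. Then
\[
h_i=\big(\theta^{i'}(s)^{-1}\theta^i(s)\big)^m\in V^mg^{2m(i'-i)}.
\]
For each $|p|\le2mn$ we can thus find $|i|\le n$ and $|l|\le2m(L+1)$ with $t_p=g^lh_i\in V^mg^p$. On $Vt_p$ the function $a_j$ equals $1_j(p)$. So the $t_p$ form a shattered set with $U=V$, and for large $n$ they are words \eqref{eq:word} of length $2m$. Lemma \ref{lem:read} gives $ht(\beta)\ge m/16$, and $m$ is arbitrary.
\end{proof}

\section{Invariant neighborhoods}\label{sec5}

In this section we assume that $g$ does \emph{not} have small invariant neighborhoods, so that $Z$ is closed and infinite. Our goal is to show that $g$ does not preserve entropy.

Let $(\rho_s\xi)(t)=\Delta(s)^{1/2}\xi(ts)$ be the right regular representation, and put $u=\lambda_g$, $v=\rho_g$. These operators act diagonally on multiples of $L^2(G)$. Given a compact subgroup $K$ and a unitary representation $\sigma$ of $K$ on $\bb C^d$, put $\hat\sigma=1_d\oplus\sigma$ and
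\[
\cl L=\{\varphi\in C_0(G,\bb M_{2d}):\varphi(th)=\hat\sigma(h)^*\varphi(t)\hat\sigma(h),\ t\in G,\ h\in K\}.
\]
Write $\cl H=L^2(G)\otimes\bb C^d$, so that $\cl L$ acts by multiplication on $\cl H^2$. The next lemma is a version of the familiar dichotomy between relative compactness and relative weak mixing, for $v$ relative to $u$.

\begin{lemma}\label{lem:wm}
One can choose $K$, $\sigma$ and mutually orthogonal projections $P,P'$ on $\cl H$ with these properties.
\begin{itemize}
\item[(i)] $P$ commutes with $v$, and $P\oplus P'$ commutes with $\lambda(G)$ and $\cl L$.
\item[(ii)] If $\Pi$ projects onto the closed span of the $u$--orbits of finitely many vectors of $(1-P)\cl H$, then $\frac1n\sum_{q=1}^n\|\Pi v^q\xi\|^2\to0$ for every $\xi\in\cl H$.
\end{itemize}
\end{lemma}

\begin{proof}
As $Z$ is closed and discrete, $u$ is a multiple of the bilateral shift. Its commutant $\cl N$ on $L^2(G)$ thus has the form $L^\infty(\bb T)\,\bar\otimes\,B(H_0)$. It contains $\rho(G)$, and it carries the usual faithful normal semifinite trace $\Tr$, which is finite on projections onto finitely generated $u$--invariant subspaces. Let $\cl Y$ be the set of positive $y\in\cl N$ of finite trace which commute with $v$.

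If $\cl Y=\{0\}$, take $K=\{e\}$, $d=1$ and $P=P'=0$. Otherwise let
\[
K=\{s\in G:\rho_sy=y\text{ for all }y\in\cl Y\},
\]
a subgroup normalized by $g$. For $0\ne y\in\cl Y$, the function $\phi_y(s)=\Tr(\rho_sy)$ is a normal functional evaluated on the regular representation, so it lies in $C_0(G)$. It is $\theta$--invariant, since $y$ commutes with $v$, and
\[
\Tr\big(|(\rho_s-1)y^{1/2}|^2\big)=2\big(\phi_y(e)-\mathrm{Re}\,\phi_y(s)\big).
\]
Hence the sets $\{s:\mathrm{Re}\,\phi_y(s)\ge(1-\vp)\phi_y(e)\}$, $0<\vp<1$, are compact invariant neighborhoods of $e$, and the intersection of all of them is $K$. So $K$ is compact. If it were trivial, the finite intersections of these sets would be a basis at $e$, contrary to our assumption. Thus $K$ has a nontrivial irreducible representation $\sigma$, and we put
\[
P=\int_K\rho_h\otimes1\,dh,\qquad P'=\int_K\rho_h\otimes\sigma(h)\,dh .
\]
Then $PP'=0$, because $\int_K\sigma(h)\,dh=0$. Property (i) holds since $g$ normalizes $K$ and each $\rho_h\otimes\hat\sigma(h)$ commutes with $\lambda(G)$ and $\cl L$.

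In either case $P=P_0\otimes1$, where $P_0$ commutes with $u$ and $v$, and $P_0y=y$ for $y\in\cl Y$. In (ii), passing to coordinates gives $\Pi\le\Pi_0\otimes1$ for a projection $\Pi_0\in\cl N$ of finite trace with $P_0\Pi_0=0$. Any weak cluster point $y$ of the averages $\frac1n\sum_{q=1}^nv^{-q}\Pi_0v^q$ commutes with $v$, and has finite trace by lower semicontinuity. So $y\in\cl Y$ and $P_0y=0$, whence $y=0$. The averages therefore tend weakly to zero.
\end{proof}

Fix these choices. Index the summands of $\cl H^4$ by $0,1,2,3$, thought of as the vertices of a path. For an operator $T$ on $\cl H^2$, let $T^{01},T^{12},T^{23}$ be its copies on the three edges, extended by zero. We now show that the two ends of the path can be separated.

\begin{lemma}\label{lem:cut}
Let $\cl T$ be a finite set of compact operators on $\cl H^2$ commuting with $P\oplus P'$, and let $\vp>0$. For infinitely many $q\ge1$ there is a projection $R=1\oplus R_1\oplus R_2\oplus0$ on $\cl H^4$ which commutes with $u$, and whose commutators with
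\[
v^{-q}T^{01}v^q,\qquad T^{12},\qquad v^qT^{23}v^{-q},\qquad T\in\cl T,
\]
have norm at most $\vp$.
\end{lemma}

\begin{proof}
Assume $\cl T=\cl T^*$ and put $\delta=\vp/4$. Choose a finite rank projection $\Pi$ on $\cl H$ with $\|(1-\Pi\oplus\Pi)T\|\le\delta$ for $T\in\cl T$. Let $\Pi_1$ and $\Pi_2$ project onto the closed spans of the $u$--orbits of $(1-P)\Pi\cl H$ and $P'\Pi\cl H$ respectively. Then $\Pi_1\le1-P$ and $\Pi_2\le P'\le1-P$, while
\[
(P+\Pi_1)\Pi=\Pi,\qquad\Pi_2\Pi=P'\Pi .
\]
By Lemma \ref{lem:wm}(ii), there are infinitely many $q$ with $\|\Pi_iv^q\Pi\|\le\delta$ for $i=1,2$. For such a $q$, define projections
\[
R_1=P+v^{-q}\Pi_1v^q,\qquad R_2=\Pi_2 .
\]
They satisfy $R_1v^{-q}\Pi=v^{-q}\Pi$, $\|R_2v^q\Pi\|\le\delta$, $\|(R_1-P)\Pi\|\le\delta$ and $(R_2-P')\Pi=0$. Consequently the operators
\[
(1-R)v^{-q}T^{01},\qquad\big(R-(P\oplus P')^{12}\big)T^{12},\qquad Rv^qT^{23}
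\]
have norm at most $2\delta$. The same holds for $T^*$, and $T$ commutes with $P\oplus P'$, so the estimates on the commutators follow.
\end{proof}

\begin{theorem}\label{thm:sin}
Let $G$ be second countable, and suppose that $g$ does not have small invariant neighborhoods. Then at least one of the following exists:
\begin{itemize}
\item[(i)] a commutative system with $ht(\alpha_g)=0<ht(\beta)$;
\item[(ii)] a nuclear system with $ht(\alpha_g)=\infty$ and $ht(\beta)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We assume that there is no system as in (i), and construct one as in (ii).

\emph{The system.} Let $F=\bb C\oplus\bb M_{2d}$ and $\cl D=C_0(G)\oplus\cl L$. Choose pairs $(\varphi_i,f_i)\in\cl D_c\times C_c(G)$, $i\ge1$, dense in $\cl D\times L^1(G)$. The $\cl L$--component of $\varphi_i\lambda(f_i)$ is a compact operator $T_i$ on $\cl H^2$ commuting with $P\oplus P'$. It is \emph{supported} in a compact set $C$, meaning that $T_i=\chi_CT_i\chi_C$.

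Let $C_k^0$ be increasing compact sets which eventually contain each compact subset of $G$, and put $C_k=Z_kC_k^0$. For each $k$, apply Lemma \ref{lem:cut} to $\{T_1,\dots,T_k\}$ with $\vp=k^{-3}$. Take $q=q_k\ge k$ so large that the sets $C_kg^{pq_k}$, $p\in\bb Z$, are disjoint, and call the resulting projection $R^{(k)}$.

Let $\Gamma_k$ be the tree with a center $o$ and $k^2$ arms. The arm $c$, $1\le c\le k^2$, is the path $o,(c,1),(c,2),(c,3)$, and $(c,3)$ is its \emph{tip}. To its three edges, counted from the center, assign the \emph{edge times}
\[
-(3c+1)q_k,\qquad-3cq_k,\qquad-(3c-1)q_k .
\]
Put $n_k=4k^2q_k$, and call $k,2k,\dots,n_k$ the \emph{reading times}. Let $J$ consist of the pairs $j=(k,\Sigma)$, where $\Sigma$ is a set of pairs $(c,p)$ formed by an arm of $\Gamma_k$ and a reading time. Let $H_j=\ell^2(\Gamma_k)\otimes\bb C^d$, and let $S_j$ consist of the elements $g^{-p}$, with $p$ an edge or reading time. If $p$ is an edge time, let $\iota_{j,g^{-p}}(z\oplus x)$ be the matrix $x$ placed on the two vertices of that edge, the inner one first. If $p$ is a reading time, let it be $z$ times the projection onto the tips $(c,3)$ with $(c,p)\in\Sigma$. Distinct times differ by at least $k$, so this defines a sparse system $\cl A$.

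\emph{The entropy of $\alpha_g$.} Choose compactly supported contractions $\varphi\in C_0(G)$ and $\varphi'\in\cl L$, vanishing on $Z\setminus\{e\}$, with $\varphi(e)=1$ and $\varphi'(e)=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. To obtain $\varphi'$, extend $h\mapsto\hat\sigma(h)^*\varphi'(e)\hat\sigma(h)$ from $K$ to $G$, average over $K$, and multiply by a right $K$--invariant cutoff. This is possible since $Z\cap K=\{e\}$.

Put $a=\Theta(\varphi\oplus0)$ and $x=\Theta(0\oplus\varphi')$, and let $k$ be large. If $p$ is an edge time, then $\alpha_g^p(x)_j(e)$ is the partial isometry which carries the inner vertex of that edge to the outer one. If $p$ is a reading time, then $\alpha_g^p(a)_j(e)$ is the projection onto the tips with $(c,p)\in\Sigma$. Let $w_c$ be the product of the three iterates of $x$ belonging to the arm $c$, so that $(w_c)_j(e)$ carries $o$ to $(c,3)$. A vector state at $o$, composed with evaluation at $(j,e)$, takes the value $1_\Sigma(c,p)$ on $w_c^*\alpha_g^p(a)w_c$. These $kn_k$ products of seven iterates are thus independent, and $ht(\alpha_g)=\infty$ by Lemma \ref{lem:ind}.

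\emph{Separating the arms.} The algebra $\cl B$ is the closed span of the operators $y_i=\Theta(\varphi_i)\lambda(f_i)$ and of the compact operators on single summands $L^2(G,H_j)$. For $j=(k,\Sigma)$, the operator $(y_i)_j$ is the sum of an operator on the tips and of $3k^2$ edge terms. The term of an edge with time $p$ is $v^pT_iv^{-p}$, placed on that edge.

For $1\le c\le k^2$, let $Q_c$ be the projection $v^{-3cq_k}(1-R^{(k)})v^{3cq_k}$ placed on the arm $c$. It vanishes at $o$ and is the identity at the tip. Put $Q_0=1-\sum_{c\ge1}Q_c$, and consider the pinching $y\mapsto\sum_{c\ge0}Q_cyQ_c$. It commutes with $Ad_u$ and fixes the operator on the tips. An edge term from the arm $c$ is annihilated on both sides by $Q_{c'}$ for $c'\ne0,c$, and it commutes with $Q_c$ to within $k^{-3}$ if $i\le k$. Summing over the edges gives
\begin{equation}\label{eq:pinch}
\Big\|\sum_{c\ge0}Q_c\,\beta^l(y_i)_j\,Q_c-\beta^l(y_i)_j\Big\|\le\frac3k,\qquad i\le k,\ l\in\bb Z.
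\end{equation}
Let $E_0$ project onto all vertices other than the tips, and let $E_c$ project onto $(c,1),(c,2),(c,3)$. Then $Q_c\le E_c$ for all $c\ge0$.

\emph{The entropy of $\beta$.} Fix $\delta>0$ and a finite subset $\omega$ of the spanning set above. Choose $k_0\ge3/\delta$ so large that the operators of $\omega$ living on single summands have $k<k_0$, and that each $y_i\in\omega$ has $i\le k_0$ and $T_i$ supported in $C^0_{k_0}$. Define
\[
X(y)=(y_j)_{k<k_0},\qquad X'(y)=(E_0y_jE_0)_{k\ge k_0},\qquad X''(y)=(E_cy_jE_c)_{k\ge k_0,\,c\ge1}.
\]
These maps commute with $Ad_u$. By \eqref{eq:pinch}, compression by the $Q_c$ recovers each $y\in\omega_n$ from $X(y)\oplus X'(y)\oplus X''(y)$ to within $\delta$. By (R1) and (R2), $rcp(\omega_n,3\delta)$ is at most the sum of the ranks of $X(\omega_n)$, $X'(\omega_n)$ and $X''(\omega_n)$ at tolerance $2\delta$. We show that each grows subexponentially.

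The set $X(\omega)$ consists of compact operators, so the first rank is $O(n)$ by (R3).

The operator $E_0\beta^l(y_i)_jE_0$ does not depend on $\Sigma$. It equals $X_k(u^lT_iu^{-l})$, where $X_k(T)$ is the compression by $E_0$ of the sum of the edge terms $v^pTv^{-p}$. If $T$ is supported in $C_k$, these terms have disjoint supports. On such operators $X_k$ is therefore a completely positive contraction, and $T$ can be recovered from $X_k(T)$ by compressing to one edge at $o$ and to the corresponding set $C_kg^{-p}$. For $n\ge k_0$ and $0\le l<n$, the operators $u^lT_iu^{-l}$ are supported in $C_n$. So all coordinates of $X'(\omega_n)$ with $k>n$ are images of the coordinate $k=n$ under completely positive contractions. By (R1), we need only keep one coordinate for each $k_0\le k\le n$. Approximate each $T_i$ to within $\delta$ by a finite rank operator supported in $C^0_{k_0}$. Then each element of the truncated set is within $\delta$ of an operator of rank $O(n^3)$, and the second rank is $O(n^4)$ by (R3).

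Finally, $E_c(y_i)_jE_c$ involves only four sets of times: the three single edge times of the arm $c$, and $\{p:(c,p)\in\Sigma\}$. Form the sparse system $\cl A''$ indexed by the pairs $(j,c)$, with one dimensional Hilbert spaces, algebra of functions $C_0(G,\bb C^4)$, and points $g^{-p}$ for $p$ in these four sets. Its homomorphism at $g^{-p}$ is the coordinate of $\bb C^4$ which corresponds to the set containing $p$. Taking matrix entries shows that
\[
X''(\omega)\subseteq\bb M_{3d}\otimes(\cl A''\times_\alpha G),
\]
where coordinates with $k<k_0$ are set equal to zero. The commutative system $\cl A''$ has zero entropy by Lemma \ref{lem:sparse}. Since no system as in (i) exists, its crossed product also has zero entropy. The third rank is thus $e^{o(n)}$, and $ht(\beta)=0$.
\end{proof}

\section{Main results}\label{sec6}

We now combine the preceding estimates. Conditions (a) and (b) are those of the introduction, and the first theorem needs no countability assumption.

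\begin{theorem}\label{thm:suff}
Let $G$ be an exact locally compact group. If $g\in G$ satisfies (a) or (b), then $g$ preserves entropy. In case (b), the common value of the two entropies is always $0$ or $\infty$.
\end{theorem}

\begin{proof}
In both cases \eqref{eq:PS} holds. In case (a), Proposition \ref{pro:bdd} gives the reverse inequality.

In case (b), choose $s$ with $|\mu(s)|<1$. Taking inverses in \eqref{eq:mu} gives a compact set $D$ with $s^{-1}g^i\in g^{-[-\mu(s)i]}D$ for all $i$. For a finite set $\omega\subseteq\cl A$, the set $\alpha_{s^{-1}}(\omega_n)$ therefore lies in $|\mu(s)|n+O(1)$ consecutive iterates of the compact set $\alpha_D(\omega)$. Since $rcp$ is invariant under automorphisms,
\[
ht(\alpha_g)\le|\mu(s)|\,ht(\alpha_g),
\]
and $ht(\alpha_g)$ is $0$ or $\infty$. Proposition \ref{pro:zero} gives equality in the first case, and \eqref{eq:PS} gives it in the second.
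\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an exact second countable locally compact group and let $g\in G$. Then
\[
ht_{\AcG}(Ad_{\lambda_g})=ht_{\cl A}(\alpha_g)
\]
for every action $\alpha$ of $G$ on an exact $C^*$--algebra $\cl A$ if and only if $g$ satisfies (a) or (b). If neither holds, then equality already fails for an action on a nuclear $C^*$--algebra.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:suff}, it is enough to derive (a) or (b) from equality for nuclear systems. Theorem \ref{thm:sin} shows that $g$ has small invariant neighborhoods. If $Z$ is bounded, then (a) holds. Otherwise $g$ is commensurated, by Proposition \ref{pro:noncomm}. If $|\mu|\not\equiv1$, then (b) holds. If $|\mu|\equiv1$, then $\mu\equiv1$ by Proposition \ref{pro:flip}. This says that all $\theta$--orbits are bounded, and so (a) holds.
\end{proof}

When entropy is required to be preserved by all elements at once, the second condition disappears.

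\begin{theorem}\label{thm:all}
Every element of an exact second countable locally compact group $G$ preserves entropy if and only if $G$ is locally $[FIA]^-$.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm:suff}. For the other, every element satisfies (a) or (b), and in particular has small invariant neighborhoods. We must rule out (b).

By the Gleason--Yamabe theorem, \cite{MZ}, some open subgroup $G'$ has a compact normal subgroup whose quotient $L$ is a connected Lie group. Elements of $L$ inherit small invariant neighborhoods, so each of them generates a bounded group in the adjoint representation. Every $\mathrm{ad}\,X$ is therefore semisimple with imaginary spectrum. The Killing form is then negative semidefinite, with null space the center, so the Lie algebra is the sum of its center and a compact semisimple ideal. Hence $L$ is an extension of a vector group by a compact group, and there is a continuous homomorphism $\zeta\colon G'\to\bb R^r$ with compact kernel.

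Suppose that $g$ satisfies (b), choose $s$ with $|\mu(s)|\ne1$, and put $g_i=s^igs^{-i}$. The sequence $(g_i)$ is bounded. This is clear if $s$ satisfies (a). If $s$ satisfies (b), then $(s^igs^{-[\nu i]})$ is bounded for some $\nu$, and applying the homomorphism $\log|\mu|$ shows that $\nu=1$.

Fix a compact $Ad_g$--invariant neighborhood $V\subseteq G'$ of $e$, and a symmetric $Ad_s$--invariant neighborhood $V_0\subseteq V$. By boundedness there are $i,i'$ arbitrarily far apart with $g_ig_{i'}^{-1}\in V_0$, and then $g_{\pm(i-i')}\in Vg$. So the numbers $M=\mu(s)^{-i}$, for which $g_i\in Vg$, form an unbounded set.

Fix such an $i$ with $M\ne1$. For $j\ge1$ we have $g_i^j\in V^jg^j$, and also $g_i^j=s^ig^js^{-i}\in Cg^{[Mj]}$ for a compact set $C$ independent of $j$. Thus
\[
g^{[Mj]-j}=c_jx_j,\qquad c_j\in C^{-1},\ x_j\in V^j .
\]
For infinitely many $j$, the $c_j$ lie in one left coset of $G'$. Let $j_0$ be one of these indices. For the others,
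\[
g^{[Mj]-j-[Mj_0]+j_0}=x_{j_0}^{-1}(c_{j_0}^{-1}c_j)x_j\in G',
\]
and the image of this element under $\zeta$ has norm at most $Rj+O(1)$, where $R=\max_V|\zeta|$. In particular $Z\cap G'=\langle g^m\rangle$ for some $m\ge1$, and $\zeta(g^m)\ne0$ because $\ker\zeta$ is compact. Letting $j\to\infty$ gives $|M-1|\,|\zeta(g^m)|\le mR$. Since $m$ and $R$ do not depend on $i$, this contradicts the unboundedness of $M$.
\end{proof}

\begin{remark}
(i) In an exact discrete group, which need not be countable, every element has small invariant neighborhoods. Such an element $g$ preserves entropy in exactly two cases. Either every $s$ commutes with a nonzero power of $g$; or $g$ has infinite order, every $s$ satisfies a relation $s^{-1}g^ks=g^l$ with $kl\ne0$, and $|k|\ne|l|$ for some $s$. By Proposition \ref{pro:noncomm}, each noncentral element of a free group, or of the integer Heisenberg group, turns zero entropy into infinite entropy for some action on a compact space.

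(ii) In a connected group $\mu$ is constant, so (a) alone is necessary and sufficient in the second countable case. The elements of the universal cover of $SL_2(\bb R)$ which lie over $SO(2)$ satisfy (a), although the group is not amenable.

(iii) Let $G=\bb T^2\rtimes\bb Z$, where the generator $g$ acts by a matrix of infinite order, for instance a unipotent one. Proposition \ref{pro:bdd} excludes alternative (i) of Theorem \ref{thm:sin}. So this amenable group has an action with $ht(\alpha_g)=\infty$ and $ht(Ad_{\lambda_g})=0$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AD} C. Anantharaman-Delaroche, Amenability and exactness for dynamical systems and their $C^*$--algebras, Trans. Amer. Math. Soc. 354 (2002), 4153--4178.
\bibitem{BCL} J. Brodzki, C. Cave and K. Li, Exactness of locally compact groups, Adv. Math. 312 (2017), 209--233.
\bibitem{Br} N. P. Brown, Topological entropy in exact $C^*$--algebras, Math. Ann. 314 (1999), 347--367.
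\bibitem{Ch1} M. Choda, Entropy of crossed products and entropy of free products, J. Operator Theory 48 (2002), 355--367.
\bibitem{Ch2} M. Choda, Entropy for automorphisms of the crossed products, RIMS K\^oky\^uroku 1354; see also Entropy of automorphisms arising from dynamical systems through discrete groups with amenable actions, J. Funct. Anal. 217 (2004), 181--191.
\bibitem{DS} K. Dykema and D. Shlyakhtenko, Exactness of Cuntz--Pimsner $C^*$--algebras, Proc. Edinb. Math. Soc. 44 (2001), 425--444.
\bibitem{Ge} E. Germain, Non-commutative entropy computations for continuous fields and cross-products, Ann. Math. Blaise Pascal 14 (2007), 1--16.
\bibitem{GW} E. Glasner and B. Weiss, Quasi-factors of zero-entropy systems, J. Amer. Math. Soc. 8 (1995), 665--686.
\bibitem{GM} S. Grosser and M. Moskowitz, On central topological groups, Trans. Amer. Math. Soc. 127 (1967), 317--340.
\bibitem{Ke} D. Kerr, Entropy and induced dynamics on state spaces, Geom. Funct. Anal. 14 (2004), 575--594.
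\bibitem{KL} D. Kerr and H. Li, Dynamical entropy in Banach spaces, Invent. Math. 162 (2005), 649--686.
\bibitem{KW} E. Kirchberg and S. Wassermann, Exact groups and continuous bundles of $C^*$--algebras, Math. Ann. 315 (1999), 169--203.
\bibitem{MZ} D. Montgomery and L. Zippin, Topological Transformation Groups, Interscience, New York, 1955.
\bibitem{OS} N. Ozawa and Y. Suzuki, On characterizations of amenable $C^*$--dynamical systems and new examples, Selecta Math. 27 (2021); arXiv:2011.03420.
\bibitem{PS} C. Pop and R. R. Smith, Crossed products and entropy of automorphisms, J. Funct. Anal. 206 (2004), 210--232; arXiv:math/0209016.
\bibitem{SS} A. M. Sinclair and R. R. Smith, The completely bounded approximation property for discrete crossed products, Indiana Univ. Math. J. 46 (1997), 1311--1322.
\bibitem{Sto} E. St{\o}rmer, Entropy in operator algebras, Ast\'erisque 232 (1995), 211--230.
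\bibitem{V} D. Voiculescu, Dynamical approximation entropies and topological entropy in operator algebras, Comm. Math. Phys. 170 (1995), 249--281.
\end{thebibliography}

\end{document}
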